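\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\calR}{\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Simpler Unrelated Machine Scheduling with Release Times\\
via a Pointwise Analysis of Random Offsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Im and Li (FOCS 2016) gave a $1.8786$-approximation for minimizing total
weighted completion time on unrelated machines with release times,
$R|r_{ij}|\sum_j w_jC_j$. They round a time-indexed LP using random offsets whose
distribution was found by computer. We give a short proof of their theorem. By
Jensen's inequality, an offset density $f$ with distribution function $F$ yields
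an $\alpha$-approximation whenever $f+e^{-F}\le\alpha$ and its mean is at most
$1-1/\alpha$. A linear density meets both conditions for $\alpha=15/8$, as can be
checked by hand in a few lines.

The same argument covers preemptive scheduling without migration. There it
replaces a separate and longer analysis, and lowers the ratio from $1.99971$ to
$15/8+\eps$.
\end{abstract}

\section{Introduction}

When the machines of a computing system differ, both the running time of a job
and the time needed to deliver it depend on where it is sent. The unrelated
machine model describes this situation. We are given a set $M$ of machines and a
set $J$ of $n$ jobs. Job $j$ has a weight $w_j\ge0$. On machine $i$ it has an
integer release time $r_{i,j}\ge0$ and a size $p_{i,j}$, which is a positive
integer, or $\infty$ if $i$ cannot run $j$. Each job must be processed on one
machine, not before its release time there, and a machine runs one job at a time.
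The goal is to minimize $\sum_jw_jC_j$, where $C_j$ is the completion time of $j$.
The problem is written $R|r_{ij}|\sum_jw_jC_j$ if jobs cannot be interrupted. We
write $R|r_{ij},pmtn|\sum_jw_jC_j$ if they can be interrupted and resumed on the
same machine. Both problems are APX-hard~\cite{HSW01}.

For the non-preemptive problem, Schulz and Skutella~\cite{SS02} obtained the ratio
$2+\eps$ and Skutella~\cite{Sku01} obtained~$2$. Schuurman and
Woeginger~\cite{SW99} asked whether $2$ can be beaten. Im and Li~\cite{IL16}
showed that it can, with ratio $1.8786$ without preemption and $1.99971$ with
preemption. We know of no later improvement or simplification of either result.

\subsection{Our Results}

Our main contribution is a simpler proof of the main theorem of~\cite{IL16}, with
a slightly smaller constant. As in that paper, the algorithms are randomized and
the guarantees hold in expectation.

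\begin{theorem}[Section~\ref{sec:np}]\label{thm:np}
For every fixed $\eps>0$, there is a polynomial-time $(15/8+\eps)$-approximation
for $R|r_{ij}|\sum_jw_jC_j$. In particular, there is an $\alpha$-approximation
for a constant $\alpha<1.8786$.
\end{theorem}

The proof hardly uses the fact that jobs occupy intervals, so it also gives the
following.

\begin{theorem}[Section~\ref{sec:p}]\label{thm:p}
For every fixed $\eps>0$, there is a polynomial-time $(15/8+\eps)$-approximation
for $R|r_{ij},pmtn|\sum_jw_jC_j$ without migration.
\end{theorem}

The complete proof of Theorem~\ref{thm:np} consists of Section~\ref{sec:np} and
the one paragraph of Appendix~\ref{app:grid}. The only outside result it uses is
that linear programs can be solved in polynomial time. Appendix~\ref{app:const},
which is not needed for either theorem, lowers $15/8$ to $1.85$ in both.

\subsection{Our Techniques}

We keep the LP and the rounding framework of Im and Li, which build
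on~\cite{SS02}. Each job draws a machine and an interval from the LP solution,
and then a random point $\tau_j$ in that interval. Every machine runs its jobs in
the order of these points. The position of the point in the interval, called the
offset, has a density $f$ on $[0,1]$ with distribution function $F$. Two further
ideas are also from~\cite{IL16}: a job's delay is split into earlier work and
idle time, and independence bounds the probability of being idle at time $t$ by
an exponential $e^{-h(t)}$.

Im and Li then replace $e^{-h}$ by its chord $1-(1-1/e)h$, integrate the result
over each interval of the LP solution, and take a supremum over all points at
which an interval can be cut off. Their density is a truncated quadratic fitted
to the output of a factor-revealing LP, and the supremum is evaluated at a
numerically computed critical point.

Our observation is that $h(t)$ is an \emph{average} of values of $F$, and that
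the expected rate at which work arrives at time $t$ is the \emph{same} average of
values of $f$. By Jensen's inequality, the expected delay therefore grows at a
rate bounded by an average of values of $f+e^{-F}$. This replaces the integrated
quantity and its supremum by a condition on a single instant. It is also sharper
than the chord, which leaves enough room to take $f$ linear on its support. Then
$f+e^{-F}$ is convex there, and only two endpoints have to be checked.

We also bound start times by exhibiting a feasible schedule, instead of asking
when the algorithm's own schedule is idle. This argument does not need a job's
time slots to be contiguous. For preemptive schedules it removes the division
into light, heavy, good and bad chains made in~\cite{IL16}.

\subsection{Other Related Work}

Ordering jobs by random points with a non-uniform distribution goes back to the
single-machine algorithms of Chekuri et al.~\cite{CMNS01} and Goemans et
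al.~\cite{GQSSW02}. Without release times, Bansal, Srinivasan and
Svensson~\cite{BSS16} were the first to beat the ratio $3/2$. For later progress
see Li~\cite{Li25}, Harris et al.~\cite{HLRV26}, and Tong and Xu~\cite{TX26}, who
reach $1.3168+\eps$. For preemption with migration, which we do not consider, see
\cite{Sku01,Sit17}.

\section{Non-Preemptive Scheduling}\label{sec:np}

Let $\opt$ be the optimal cost, and let $T$ be the largest release time plus the
sum of all finite sizes, so that some optimal schedule ends by time $T$. We allow
jobs to start only at times in a set $G$. If $T$ is polynomially bounded,
$G=\{0,1,\dots,T\}$ will do. In general we use the following routine lemma, proved
in Appendix~\ref{app:grid}.

\begin{lemma}\label{lem:grid}
For every fixed $\eps>0$, one can compute in polynomial time a set $G$ of times,
containing $0$, such that some schedule with all start times in $G$ costs at most
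$e^{\eps}\opt$.
\end{lemma}

A \emph{rectangle} for job $j$ on machine $i$ is a triple $R=(i,j,s)$ with
$p_{i,j}<\infty$, $s\in G$ and $s\ge r_{i,j}$. We write $s_R=s$ and $p_R=p_{i,j}$,
and say that $R$ \emph{covers} the times in $[s_R,s_R+p_R)$. The LP has a variable
$y_R\ge0$ for each rectangle:
\begin{alignat}{2}
\min\quad\sum_{j\in J}w_j\sum_{R\text{ for }j}y_R(s_R+p_R)&\qquad\text{s.t.}\notag\\
\sum_{R\text{ for }j}y_R&=1&\qquad&\forall j\in J,\label{eq:job}\\
\sum_{R\text{ on }i\text{ covering }t}y_R&\le1&&\forall i\in M,\ t\in G.\label{eq:cap}
\end{alignat}
It has polynomial size, and its value is at most $e^\eps\opt$ by
Lemma~\ref{lem:grid}. Constraint~\eqref{eq:cap} in fact holds for every real
$t\ge0$, because a rectangle that covers $t$ also covers the last point of $G$ in
$[0,t]$.

\paragraph{Rounding.}
Let $y$ be an optimal solution and let $f$ be a probability density on $[0,1]$.
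Each job $j$ draws one of its rectangles $R$ with probability $y_R$, and draws an
offset $\theta_j$ with density $f$. All draws are independent. The job is assigned
to the machine of $R$ and receives the value
\[
\tau_j=s_R+\theta_jp_R .
\]
These values are distinct almost surely. Each machine runs its jobs in increasing
order of $\tau_j$, each as early as its release time and its predecessor
allow.\footnote{Only the order of the values $\tau_j$ is used, so the random bits
of the offsets can be generated on demand until this order is determined.}

\subsection{Analysis}

We need two properties of the density.

\begin{definition}
A probability density $f$ on $[0,1]$, with distribution function $F$ and mean
$\beta$, is \emph{$\alpha$-admissible} if
\begin{equation}\label{eq:adm}
f(\theta)+e^{-F(\theta)}\le\alpha\quad\text{for all }\theta\in[0,1],
\qquad\text{and}\qquad 1+\alpha\beta\le\alpha .
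\end{equation}
\end{definition}

Assume for now that $f$ is $\alpha$-admissible, and note that $\alpha\ge1$. If job
$k$ draws $R$, call $[\tau_k,s_R+p_R)$ the \emph{tail} of $k$. For a job $j$
assigned to machine $i$, define
\begin{itemize}
\item $P_j$, the total size of the jobs $k$ on $i$ with $\tau_k<\tau_j$;
\item $U_j$, the measure of the set of times in $[0,\tau_j)$ that are \emph{free},
meaning that they lie in the tail of no job on $i$.
\end{itemize}

\begin{lemma}\label{lem:start}
Job $j$ starts no later than $P_j+U_j$.
\end{lemma}
\begin{proof}
Only the tails of jobs that precede $j$ on $i$ can meet $[0,\tau_j)$, and their
total length is at most $P_j$. Hence $P_j+U_j\ge\tau_j\ge r_{i,j}$. If $k$ precedes
$j$ on $i$, then $P_j\ge P_k+p_{i,k}$ and $U_j\ge U_k$. So starting every job $j$
at time $P_j+U_j$ gives a feasible schedule with the same order as the
algorithm's. The algorithm's schedule is the earliest one with this order.
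\end{proof}

\begin{lemma}\label{lem:rate}
Conditioned on the rectangle and the offset of $j$, we have
$\E[P_j+U_j]\le\alpha\tau_j$.
\end{lemma}
\begin{proof}
The conditioning fixes $\tau_j$ and the machine $i$ of $j$, and does not affect
the other jobs. Let $\calR_t$ be the set of rectangles on $i$, for jobs other than
$j$, that cover $t$. For $R\in\calR_t$ let $\phi_R(t)=(t-s_R)/p_R\in[0,1]$.

A job $k\ne j$ that draws a rectangle $R$ on $i$ adds $p_R$ to $P_j$ if
$\tau_k<\tau_j$. Given $R$, the value $\tau_k$ has density $f(\phi_R(t))/p_R$ on
the times $t$ covered by $R$. Therefore
\begin{equation}\label{eq:work}
\E[P_j]=\int_0^{\tau_j}\sum_{R\in\calR_t}y_R\,f(\phi_R(t))\dd t .
\end{equation}

Now fix $t<\tau_j$, which is not in the tail of $j$. A job $k\ne j$ is on $i$ and
has $t$ in its tail exactly when it draws some $R\in\calR_t$ and
$\theta_k\le\phi_R(t)$. Let $q_k$ be the probability of this event, so that
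$\sum_{k\ne j}q_k=\sum_{R\in\calR_t}y_RF(\phi_R(t))$. Let
$y_0=1-\sum_{R\in\calR_t}y_R$, which is non-negative by~\eqref{eq:cap}. Then
\begin{equation}\label{eq:free}
\Pr[t\text{ is free}]=\prod_{k\ne j}(1-q_k)
\le\exp\Big(-\sum_{R\in\calR_t}y_RF(\phi_R(t))\Big)
\le y_0+\sum_{R\in\calR_t}y_R\,e^{-F(\phi_R(t))}.
\end{equation}
The equality is by independence. The last step is Jensen's inequality for
$e^{-x}$, with weight $y_0$ on the point $x=0$.

Integrating~\eqref{eq:free} over $[0,\tau_j)$ and adding~\eqref{eq:work} gives
\[
\E[P_j+U_j]\le\int_0^{\tau_j}\Big(y_0+\sum_{R\in\calR_t}y_R
\big(f(\phi_R(t))+e^{-F(\phi_R(t))}\big)\Big)\dd t .
\]
For each $t$ the integrand is at most $y_0+(1-y_0)\alpha\le\alpha$,
by~\eqref{eq:adm}.
\end{proof}

Given that $j$ draws $R$, the mean of $\tau_j$ is $s_R+\beta p_R$. The two lemmas
and the second condition in~\eqref{eq:adm} thus give
\[
\E[C_j\mid j\text{ draws }R]\le\alpha(s_R+\beta p_R)+p_R\le\alpha(s_R+p_R).
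\]
Multiplying by $w_jy_R$ and summing over $j$ and $R$, we find that the expected
cost is at most $\alpha$ times the LP value, hence at most $\alpha e^\eps\opt$.

\paragraph{Choosing the Distribution.}
For $\alpha<2$, the first condition in~\eqref{eq:adm} forces $f(0)<1$. It allows
the density to rise as $F$ grows, and this is what lets the mean stay below $1/2$.

\begin{lemma}\label{lem:density}
The following function is a $(15/8)$-admissible density:
\[
f(\theta)=\frac78+\frac{49}{72}\,\theta\quad\text{for }0\le\theta\le\frac67,
\qquad f(\theta)=0\quad\text{for }\frac67<\theta\le1 .
\]
\end{lemma}
\begin{proof}
The total mass is $\frac34+\frac14=1$. The mean is
$\beta=\frac9{28}+\frac17=\frac{13}{28}$, so
$\frac{15}8\beta=\frac{195}{224}<\frac78$.

For $\theta>6/7$ we have $f+e^{-F}=1/e$. On $[0,6/7]$, the second derivative of
$f+e^{-F}$ is $(f^2-f')e^{-F}$, which is positive because
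$f^2\ge\frac{49}{64}>\frac{49}{72}=f'$. So the maximum is attained at an endpoint.
The value at $0$ is $\frac78+1$. The value at $6/7$ is
$\frac78+\frac7{12}+\frac1e$, which is smaller since $e>\frac{12}5$.
\end{proof}

To sample from $f$, draw two independent uniform points of $[0,6/7]$, and return
the first with probability $3/4$ and their maximum otherwise. The resulting ratio
is $\frac{15}8e^\eps$, which tends to $15/8$ as $\eps\to0$ and is below $1.877$ for
$\eps=1/1000$. This proves Theorem~\ref{thm:np}.

\section{Preemptive Scheduling}\label{sec:p}

To prove Theorem~\ref{thm:p}, we replace each rectangle by a function that gives
the rate at which the job is processed. In this section $\opt$ is the cost of an
optimal preemptive schedule without migration.

\paragraph{Linear Programming.}
We use a compact LP in place of the chain LP of~\cite{IL16}. Let
$0=t_0<t_1<\dots<t_K$ consist of $0$, all release times, and the powers
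$1,(1+\eps),(1+\eps)^2,\dots$ up to the first one that is at least $T$. Let
$I_\ell=[t_{\ell-1},t_\ell)$. Now $R=(i,j,d)$ denotes a machine, a job with
$p_R=p_{i,j}<\infty$, and a deadline $d_R=d\in\{t_1,\dots,t_K\}$. The variables are
$y_R\ge0$ and $z_{R,\ell}\ge0$, where $z_{R,\ell}=0$ unless
$I_\ell\subseteq[r_{i,j},d)$. We minimize
$\sum_jw_j\sum_{R\text{ for }j}y_Rd_R$ subject to~\eqref{eq:job} and
\[
z_{R,\ell}\le y_R\quad\forall R,\ell,\qquad
\sum_\ell|I_\ell|\,z_{R,\ell}=p_Ry_R\quad\forall R,\qquad
\sum_{R\text{ on }i}z_{R,\ell}\le1\quad\forall i,\ell .
\]
This LP has polynomial size, and its value is at most $(1+\eps)\opt$. Indeed, take
an optimal schedule that ends by $T$. For each job $j$, set $y_R=1$ for the triple
given by its machine and the first point $t_\ell\ge C_j$, which is at most
$(1+\eps)C_j$. Let $z_{R,\ell}$ be the fraction of $I_\ell$ spent on $j$.

\paragraph{Algorithm.}
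Take an optimal solution and discard the triples with $y_R=0$. Define
$a_R(t)=z_{R,\ell}/y_R$ for $t\in I_\ell$, and $a_R(t)=0$ for $t\ge t_K$. Then $a_R$
takes values in $[0,1]$, vanishes outside $[r_{i,j},d_R)$, and has integral $p_R$.
Moreover,
\begin{equation}\label{eq:cap2}
\sum_{R\text{ on }i}y_R\,a_R(t)\le1\qquad\forall i\in M,\ t\ge0 .
\end{equation}
Let $\phi_R(t)=\frac1{p_R}\int_0^ta_R(u)\dd u$. Each job $j$ draws $R$ and
$\theta_j$ as before, and $\tau_j$ is the first time $t$ with
$\phi_R(t)=\theta_j$. Almost surely $\tau_j\ge r_{i,j}$, and the values $\tau_j$
are distinct. The jobs are then scheduled as in Section~\ref{sec:np}, without
preemption.

\subsection{Analysis}

Let $f$ be $\alpha$-admissible and consider a machine $i$. If job $k$ draws a
triple $R$ on $i$, let $b_k(t)=a_R(t)$ for $t\ge\tau_k$. In all other cases let
$b_k(t)=0$. The function $b_k$ takes the place of the tail. For a job $j$ on $i$,
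define $P_j$ as before and let
\[
U_j=\int_0^{\tau_j}\prod_{k\in J}\big(1-b_k(t)\big)\dd t .
\]

Since $\prod_k(1-b_k)\ge1-\sum_kb_k$, we have $U_j\ge\tau_j-P_j$. Also, $U_j$ is
non-decreasing along the order of the jobs on $i$. These are the only two facts
used in the proof of Lemma~\ref{lem:start}, so $j$ starts no later than $P_j+U_j$.

Next, condition on the draws of $j$. The sums below are over the triples $R$ on
$i$ for jobs other than $j$. Write $\lambda_R(t)=y_Ra_R(t)$ and
$\lambda_0(t)=1-\sum_R\lambda_R(t)$, which is non-negative by~\eqref{eq:cap2}. A
job $k$ that draws $R$ has $\tau_k\le t$ with probability $F(\phi_R(t))$, and
$\phi_R$ is continuous and piecewise linear with slope $a_R/p_R$. Hence
\[
\E[P_j]=\sum_Ry_Rp_RF(\phi_R(\tau_j))
=\int_0^{\tau_j}\sum_R\lambda_R(t)f(\phi_R(t))\dd t .
\]
For $t<\tau_j$ we have $b_j(t)=0$ and
$\sum_{k\ne j}\E[b_k(t)]=\sum_R\lambda_R(t)F(\phi_R(t))$. By independence and
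Jensen's inequality,
\[
\E\Big[\prod_{k}(1-b_k(t))\Big]
\le\exp\Big(-\sum_R\lambda_R(t)F(\phi_R(t))\Big)
\le\lambda_0(t)+\sum_R\lambda_R(t)e^{-F(\phi_R(t))}.
\]
These are~\eqref{eq:work} and~\eqref{eq:free} with $\lambda_R(t)$ in place of
$y_R$, so again $\E[P_j+U_j]\le\alpha\tau_j$.

Finally, suppose that $j$ draws $R$. The function $a_R\le1$ has integral
$(1-\theta_j)p_R$ over $[\tau_j,d_R)$, so $\tau_j\le d_R-(1-\theta_j)p_R$.
By~\eqref{eq:adm},
\[
\E[C_j\mid j\text{ draws }R]\le\alpha\big(d_R-(1-\beta)p_R\big)+p_R\le\alpha d_R .
\]
The expected cost is thus at most $\alpha(1+\eps)\opt$, and
Lemma~\ref{lem:density} completes the proof of Theorem~\ref{thm:p}.

\appendix

\section{Restricting the Start Times When $T$ is Large}\label{app:grid}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
We may assume that $\eps$ is rational. Let $q=1+\eps/n$, and let $G$ consist of
$0$ and the powers $1,q,q^2,\dots$ that are at most $q^nT$. This is a set of
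polynomially many numbers of polynomial bit length. Take an optimal schedule with
integer start times, all at most $T$. On each machine, let the $k$-th job have
start time $s_k$ and size $p_k$, and move its start to the largest $s'_k\in G$ with
$s'_k\le q^ks_k$. Then $s'_k\ge q^{k-1}s_k\ge s_k$, so release times are respected.
Jobs do not overlap, because
\[
s'_k+p_k\le q^k(s_k+p_k)\le q^ks_{k+1}\le s'_{k+1}.
\]
The first of these inequalities also shows that each completion time grows by a
factor of at most $q^n\le e^\eps$.
\end{proof}

\section{Lowering $\alpha$ to $1.85$}\label{app:const}

Let $\alpha=1.85$. We make the first condition in~\eqref{eq:adm} tight on the
support of $f$. Let the offset be
\[
\theta(u)=\int_0^u\frac{\mathrm dv}{\alpha-e^{-v}}
=\frac1\alpha\ln\frac{\alpha e^u-1}{\alpha-1},
\qquad u\text{ uniform in }[0,1].
\]
We have $\theta(1)<(\ln5)/\alpha<1$. On $[0,\theta(1)]$, the distribution function
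$F$ is the inverse of $\theta(\cdot)$, so $f=\alpha-e^{-F}$ there. The mean is
$\beta=\int_0^1(1-u)\theta'(u)\dd u$. Expanding a geometric series gives
\[
\alpha\beta=\frac12+\sum_{k\ge1}\frac{c_k}{\alpha^k},
\qquad c_k=\int_0^1(1-u)e^{-ku}\dd u=\frac{k-1+e^{-k}}{k^2}.
\]
The terms for $k=1,\dots,6$ are at most $0.1989$, $0.0830$, $0.0360$, $0.0162$,
$0.0074$ and $0.0035$. Since $c_k$ is decreasing, the terms with $k\ge6$ sum to at
most $0.0035\,\alpha/(\alpha-1)<0.0077$. Hence $\alpha\beta<0.8492<\alpha-1$. So
$f$ is $1.85$-admissible, and both theorems hold with ratio $1.85+\eps$.

\begin{thebibliography}{99}

\bibitem{BSS16}
N.~Bansal, A.~Srinivasan, and O.~Svensson.
Lift-and-round to improve weighted completion time on unrelated machines.
In \emph{STOC}, 2016. arXiv:1511.07826.

\bibitem{CMNS01}
C.~Chekuri, R.~Motwani, B.~Natarajan, and C.~Stein.
Approximation techniques for average completion time scheduling.
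\emph{SIAM J. Comput.}, 31(1), 2001.

\bibitem{GQSSW02}
M.~X. Goemans, M.~Queyranne, A.~S. Schulz, M.~Skutella, and Y.~Wang.
Single machine scheduling with release dates.
\emph{SIAM J. Discrete Math.}, 15(2), 2002.

\bibitem{HLRV26}
D.~G. Harris, G.~Z. Li, N.~Raju, and R.~Valieva.
The Dirichlet mechanism for rounding with strong negative correlation, with
applications. arXiv:2605.25078, 2026.

\bibitem{HSW01}
H.~Hoogeveen, P.~Schuurman, and G.~J. Woeginger.
Non-approximability results for scheduling problems with minsum criteria.
\emph{INFORMS J. Comput.}, 13(2), 2001.

\bibitem{IL16}
S.~Im and S.~Li.
Better unrelated machine scheduling for weighted completion time via random
offsets from non-uniform distributions.
In \emph{FOCS}, 2016. arXiv:1606.08817.

\bibitem{Li25}
S.~Li.
Approximating unrelated machine weighted completion time using iterative rounding
and computer assisted proofs.
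In \emph{SODA}, 2025. arXiv:2404.04773.

\bibitem{SS02}
A.~S. Schulz and M.~Skutella.
Scheduling unrelated machines by randomized rounding.
\emph{SIAM J. Discrete Math.}, 15(4), 2002.

\bibitem{SW99}
P.~Schuurman and G.~J. Woeginger.
Polynomial time approximation algorithms for machine scheduling: ten open
problems. \emph{J. Scheduling}, 2(5), 1999.

\bibitem{Sit17}
R.~Sitters.
Approximability of average completion time scheduling on unrelated machines.
\emph{Math. Program.}, 161, 2017.

\bibitem{Sku01}
M.~Skutella.
Convex quadratic and semidefinite programming relaxations in scheduling.
\emph{J. ACM}, 48(2), 2001.

\bibitem{TX26}
W.~Tong and Y.~Xu.
Cross-shift analysis for unrelated-machine weighted completion time: a
$(1.3168+\varepsilon)$-approximation. arXiv:2608.15496, 2026.

\end{thebibliography}

\end{document}
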